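\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem*{acor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mcR}{\mathring{\mathcal{R}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
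\newcommand{\fU}{\mathfrak{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\mHM}{\mathring{\mathrm{HM}}}
\newcommand{\bHM}{\breve{\mathrm{HM}}}
\newcommand{\del}{\partial}
\newcommand{\bdel}{\breve{\partial}}
\newcommand{\dia}{{\diamond}}
\newcommand{\bdia}{\breve{\diamond}^{\mathrm{lr}}}
\newcommand{\zl}{z^{\mathrm{l}}}
\newcommand{\zr}{z^{\mathrm{r}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\sca}[1]{[\![#1]\!]}
\renewcommand{\phi}{\varphi}

\title[Delooping Hurwitz spaces]{A short proof of the delooping theorems\\ for Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\Q,G)$ be a PMQ-group pair. Bianchi showed that the classifying spaces of two monoids of Hurwitz spaces associated with $(\Q,G)$ are relative Hurwitz spaces. He deduced that the components of the group completion of $\mHM(\Q)$ are components of a double loop space, and he computed the rational cohomology ring of the double delooping when $\Q$ is finite and rationally Poincar\'e and $G$ is finite. We give short proofs of these results in their full generality. The deloopings come from a poset of vertical walls, and the cup product from a count of intersection points.
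\end{abstract}

\maketitle

\section{Introduction}
A partially multiplicative quandle (PMQ) is a set $\Q$ whose elements can always be conjugated and can sometimes be multiplied \cite{Hur1}. Given a compatible group $G$ and subspaces $\cY\subseteq\cX$ of the plane, the Hurwitz space $\Hur(\cX,\cY;\Q,G)$ of \cite{Hur2} parametrises finite subsets of $\cX$ with a monodromy, which takes values in $G$ around points of $\cY$ and in $\Q$ around the other points.

Configurations in rectangles of variable width form a topological monoid $\mHM(\Q)$. Allowing points on the two horizontal sides gives a second monoid $\bHM(\Q,G)$. In this article we reprove the main results of \cite{Hur3} on these monoids. We rely on the construction of Hurwitz spaces in \cite{Hur1,Hur2}, and on no result of \cite{Hur3}.

\subsection{Statement of results}
The notation is that of \cite{Hur3} and is recalled in Section \ref{sec:hur}. In particular $\cR=[0,1]^2$, and $\dia$ is the rhombus inscribed in $\cR$. The first result is \cite[Theorem 4.1]{Hur3}.

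\begin{athm}\label{thm:A}
For every PMQ-group pair $(\Q,G)$ there are weak homotopy equivalences
\[
B\mHM(\Q)\to\Hur(\bdia,\bdel;\Q,G)_{G,G^{\op}},\qquad
B\bHM(\Q,G)\to\Hur(\dia,\del;\Q,G)_{G,G^{\op}}.
\]
\end{athm}

\begin{acor}
Let $\cG(\Q)$ be the enveloping group of $\Q$. There is a weak equivalence
\[
\Omega B\mHM(\Q)\simeq\cG(\Q)\times\Omega^2_0\Hur_+(\cR,\del;\Q,G)_{\one}.
\]
\end{acor}

The PMQ-ring $\bQ[\Q]$ has a basis of symbols $\sca a$, $a\in\Q$. The product $\sca a\sca b$ is $\sca{ab}$ if $ab$ is defined, and is zero otherwise. Let $\cA(\Q)=\bQ[\Q]^G$. The second result is \cite[Theorem 6.1]{Hur3}.

\begin{athm}\label{thm:B}
If $\Q$ is finite and rationally Poincar\'e and $G$ is finite, there is an isomorphism of graded rings
\[
H^*(\Hur_+(\cR,\del;\Q,G)_{\one};\bQ)\cong\cA(\Q).
\]
Here $\sca a$ has degree $2h(a)$, where $h$ is the intrinsic norm of $\Q$.
\end{athm}

The standing assumption of \cite{Hur3}, that the image of $\Q$ generates $G$, is not needed.

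\subsection{Outline of the article}
Section \ref{sec:hur} collects the definitions. In Section \ref{sec:deloop} we identify the targets in Theorem \ref{thm:A} with spaces of configurations in an infinite strip, and compare both sides with one topological poset. This replaces the explicit comparison map of \cite{Hur3} and the separate proofs of its surjectivity and injectivity on homotopy groups. The Corollary is deduced in Section \ref{sec:completion}.

In Section \ref{sec:B} we filter the double delooping by the norm, and describe the relevant part of each stratum as a Borel construction. In Section \ref{sec:coh} we prove Theorem \ref{thm:B}. Each cohomology class is supported on the configurations having a large norm at one point of the square. We may choose this point freely, and two different choices turn a cup product into a sum over the factorisations $c=ab$. This replaces the bundles over a Hurwitz model of $BG$, the thickened filtrations and the diagrams of relative cohomology groups in \cite[Sections 5 and 6]{Hur3}.

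\subsection{Relation to earlier work}
The theorems are due to Bianchi. So are several ideas that we retain: the use of trivially labelled points, also in the proof of Proposition \ref{prop:loop}, the norm filtration, and the placement of the two factors of a cup product in the two halves of the square.

The closest later work is that of Das and Petersen \cite{DP}. They streamline the argument for branched covers, which is the case needed for the Mumford conjecture, using topological stacks, orbicells and a cellular approximation of the diagonal. Scanning arguments for Hurwitz spaces without collisions appear in \cite{BDPW,LL}.

Posets of walls are a standard tool for cobordism categories \cite{GMTW,GRW}, and our proof of Theorem \ref{thm:A} is modelled on \cite[Section 3]{GRW}. Radial expansion goes back to Segal and McDuff \cite{Segal73,McDuff}. The space of step functions in Section \ref{sec:B} is a variant of Milgram's model of $EG$ \cite{Milgram}.

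\section{Hurwitz spaces and their monoids}\label{sec:hur}
We fix a PMQ-group pair $(\Q,G)$ and mostly omit it from the notation. Thus $\Q$ has a unit $\one$, a conjugation $a^b$ and an associative partial product with $ab=ba^b$. The group $G$ acts on the right on $\Q$ and receives an equivariant map of PMQs $\fe\colon\Q\to G$ with $a^{\fe(b)}=a^b$. See \cite[Section 2]{Hur1} for the axioms.

\subsection{Configurations}
We recall the construction of \cite[Sections 2 and 3]{Hur2}. Let $\cY\subseteq\cX$ be semialgebraic subsets of the closed upper half-plane, with $\cY$ closed in $\cX$, and let $*=-\sqrt{-1}$. For finite $P\subset\cX$, a \emph{meridian} of $z\in P$ is an element of $\pi_1(\C\setminus P,*)$ freely homotopic to a small clockwise circle around $z$.

A \emph{configuration} $\fc=(P,\psi,\phi)\in\Hur(\cX,\cY)$ consists of a finite \emph{support} $P\subset\cX$, a homomorphism $\phi\colon\pi_1(\C\setminus P,*)\to G$, and a $\Q$-valued function $\psi$ on the meridians of the points of $P\setminus\cY$, such that $\fe\psi(f)=\phi(f)$ and $\psi(g^{-1}fg)=\psi(f)^{\phi(g)}$. A system of disjoint arcs from $*$ to the points of $P$ selects one meridian for each point. The values on these meridians, in $\Q$ for $P\setminus\cY$ and in $G$ for $P\cap\cY$, are called \emph{labels}. They determine $\psi$ and $\phi$, and can be prescribed arbitrarily. For $\cY=\emptyset$ the group $G$ is irrelevant.

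Surround the points of $P$ by small disjoint convex open sets, which we call \emph{discs}; those around $P\setminus\cY$ must miss $\cY$. The associated \emph{normal neighbourhood} of $\fc$ consists of all $(P',\psi',\phi')$ such that:
\begin{itemize}
\item $P'$ lies in the union of the discs and meets each of them;
\item $\phi'=\phi$ on loops avoiding the discs;
\item if a meridian $f$ runs around the disc of a point of $P\setminus\cY$, and is split as a product $f_1\cdots f_r$ of meridians of the $r$ points of $P'$ in that disc, then $\psi'(f_1)\cdots\psi'(f_r)$ is defined and equals $\psi(f)$.
\end{itemize}
These sets form a neighbourhood basis of $\fc$. In particular we obtain paths of configurations by moving points together with their arcs and labels. Such a path may end with a point reaching $\cY$, or with a collision of points whose labels can be multiplied.

\begin{nota}
The \emph{total monodromy} of $\fc$ is the value of $\phi$ on a large clockwise loop. It is locally constant. The indices $+$, $\one$ and $T$, for a finite set $T\subset\cX$, select respectively the configurations with non-empty support, with trivial total monodromy, and with support containing $T$.
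\end{nota}

The definitions are invariant under orientation-preserving homeomorphisms of the pointed plane. More generally, let $\xi\colon(\C,*)\to(\C,*)$ be a proper semialgebraic map of degree one with contractible fibres. Suppose that $\xi$ sends $(\cX,\cY)$ to $(\cX',\cY')$, and that points of $\cX'\setminus\cY'$ have at most one preimage. Pushing supports forward and pulling loops back defines a map $\xi_*\colon\Hur(\cX,\cY)\to\Hur(\cX',\cY')$, which is functorial and continuous in families \cite[Section 4]{Hur2}.

For a finite set $A\subset\cX$, let $\fc\cup A$ be obtained from $\fc$ by adding the points of $A\setminus P$ with label $\one$. By the description of normal neighbourhoods, $\fc\cup A$ is continuous in $\fc$ and $A$, where finite sets carry the Hausdorff metric.

\begin{lem}\label{lem:add}
Let $\cX$ be convex. Let $\fc(v)\in\Hur_+(\cX,\cY)$ and a non-empty finite set $A(v)\subset\cX$ depend continuously on a parameter $v$. Then the maps $\fc$ and $\fc\cup A$ are homotopic. For non-empty finite $T\subset\cX$, the inclusion $\Hur(\cX,\cY)_T\subset\Hur_+(\cX,\cY)$ is a homotopy equivalence.
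\end{lem}
\begin{proof}
Use the homotopy $\fc\cup\set{(1-s)z+sw\mid z\in P,\ w\in A}$, for $0\le s\le1$. It only adds points, so for $A=T$ it shows that $-\cup T$ is a homotopy inverse to the inclusion.
\end{proof}

\subsection{Rectangles and rhombi}
We treat two cases at once: the \emph{open case} $J=(0,1)$ and the \emph{closed case} $J=[0,1]$. For an open interval $I\subseteq\R$ put
\[
\cC(I)=\Hur\big(I\times J,\ I\times(J\cap\set{0,1})\big).
\]
The whole open lower half-plane can serve as basepoint, so horizontal translations and dilations act on $\cC(\R)$.

We call $s\in\R$ a \emph{wall} of $\fc$ if the vertical line through $s$ misses the support. Restricting to loops on either side of this line identifies the open set of configurations having the wall $s$ with $\cC((-\infty,s))\times\cC((s,\infty))$, because normal neighbourhoods correspond to products of normal neighbourhoods. We write $\fc|_{(s,s')}$ for the part of $\fc$ between two walls.

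\begin{defn}
The monoid $M\subset[0,\infty)\times\cC(\R)$ consists of the pairs $(t,\fc)$ with $\fc\in\cC((0,t))$. The product $(t,\fc)(t',\fc')$ has width $t+t'$, and juxtaposes $\fc$ with the translate of $\fc'$ by $t$. We write $M=\mHM$ in the open case and $M=\bHM$ in the closed case.
\end{defn}

\begin{defn}
Let $\dia=\set{|x-\frac12|+|y-\frac12|\le\frac12}$, with left and right corners $\zl,\zr$. Let $\bdia$ be the union of its interior with $\bdel=\set{\zl,\zr}$. Put
\[
\tilde X=\Hur(\bdia,\bdel)_{\bdel}\ \text{ in the open case},\qquad
\tilde X=\Hur(\dia,\del\dia)_{\bdel}\ \text{ in the closed case}.
\]
Join $\zl$ and $\zr$ to the lower half-plane by vertical arcs, and the other points of a configuration by arcs in the strip $(0,1)\times\R$. The group $G\times G^{\op}$ acts on $\tilde X$ by multiplying the label of $\zl$ on the left and the label of $\zr$ on the right. The quotient $X$ is the space denoted $\Hur(\bdia,\bdel)_{G,G^{\op}}$, respectively $\Hur(\dia,\del)_{G,G^{\op}}$.
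\end{defn}

\subsection{Classifying spaces}
For a topological category or monoid, $B$ denotes the thick realisation of the nerve. For a left $M$-space $Y$, we denote by $B(M,Y)$ the thick realisation of the bar construction $M^\bullet\times Y$. We use the following standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A levelwise homotopy equivalence of simplicial spaces induces a homotopy equivalence of thick realisations \cite[Proposition A.1]{Segal74}.
\item\label{S2} Continuous natural transformations induce homotopies. The classifying space of a point and the space $B(M,M)$ are contractible \cite{ERW}.
\item\label{S3} If $M$ acts on $Y$ by homotopy equivalences, then $Y$ is weakly equivalent to the homotopy fibre of $B(M,Y)\to BM$ \cite[Proposition 1.6]{Segal74}.
\item\label{S4} A map is a weak equivalence if it restricts to one over every intersection $U_1\cap\dots\cap U_k$, $k\ge1$, of members of an open cover of its target \cite[Corollary 4K.2]{Hatcher}.
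\end{enumerate}

\section{Deloopings via walls}\label{sec:deloop}
We first describe $X$ as a space of configurations in an infinite strip, whose points may appear and disappear at the two ends.

\begin{lem}\label{lem:window}
The map $\tilde X\to X$ is a covering. There is a bijection $X\cong\cC(\R)$ under which $\fc$ has a neighbourhood basis formed by the sets
\[
\set{\fc'\ \middle|\ \pm L\text{ are walls of }\fc'\text{ and }\fc'|_{(-L,L)}\in\fU},
\]
where $L$ is large and $\fU$ is a normal neighbourhood of $\fc$ in $\cC((-L,L))$.
\end{lem}
\begin{proof}
The quotient forgets exactly the labels of $\zl$ and $\zr$. Choose a homeomorphism $(0,1)\times\R\to\C$, increasing in each coordinate and preserving vertical lines, which takes $\dia\setminus\bdel$ to $\R\times[0,1]$. This gives the bijection.

Consider a normal neighbourhood of a lift of $\fc$, with discs around $\zl$ and $\zr$ that cut out of the rhombus the ends $x<-L$ and $x>L$. Such discs can be taken arbitrarily small as $L$ grows. The only condition on the points in an end is that the monodromy around the entire disc has a given value in $G$. Whatever these points are, exactly one label of the corner satisfies this condition. Hence the neighbourhood maps bijectively onto a set as in the statement. Since the action is free and the quotient map is open, both claims follow.
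\end{proof}

\begin{defn}
Let $W\subset X\times\R$ be the space of pairs $(\fc,s)$ such that $s$ is a wall of $\fc$. It is a topological poset, with $(\fc,s)\le(\fc',s')$ if $\fc=\fc'$ and $s\le s'$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We construct a homotopy equivalence $BW\to BM$ and a weak equivalence $BW\to X$. A homotopy inverse of the first, followed by the second, is the required map.

A $p$-simplex of the nerve of $W$ is a configuration $\fc$ with walls $s_0\le\dots\le s_p$. Its pieces $\fc|_{(s_{i-1},s_i)}$, translated to start at $0$, form an element of $M^p$. This defines a simplicial map $N_\bullet W\to M^\bullet$. In each degree it has a section, which juxtaposes $p$ rectangles, starting at $0$, and takes their vertical sides as walls.

We deform the identity of $N_pW$ to the composite $N_pW\to M^p\to N_pW$. For $r\in[0,\infty]$, translate the part of $\fc$ to the left of $s_0$ by $-r$, and the part to the right of $s_p$ by $r$; for $r=\infty$ discard both parts. This is continuous by Lemma \ref{lem:window}. Indeed, if the window $[-L,L]$ contains all the walls $s_i$, then points outside the window stay outside, and both outer parts have left it once $r>2L$. Afterwards translate everything until $s_0=0$. By \ref{S1}, the map $BW\to BM$ is a homotopy equivalence.

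Now consider the map $BW\to X$ forgetting the walls. The open sets $U_t=\set{\fc\mid t\text{ is a wall of }\fc}$ cover $X$. Let $U$ be an open subset of some $U_t$. Its preimage is $BW_U$, where $W_U\subset W$ is the part over $U$. Regard $U$ as a poset with only identities. The projection $W_U\to U$ has the section $\fc\mapsto(\fc,t)$, and on $W_U$ there are continuous natural transformations
\[
(\fc,s)\ \le\ (\fc,\max(s,t))\ \ge\ (\fc,t).
\]
By \ref{S2}, the map $BW_U\to U$ is a weak equivalence. We conclude by \ref{S4}.
\end{proof}

\section{The group completion}\label{sec:completion}
In this section we prove the Corollary. We use the indices $\mathrm o$ and $\mathrm c$ to distinguish the open and the closed case. Note that in both cases every element of $M_+$ is connected to a product of one-point configurations: move its points until their real parts are distinct.

\begin{prop}\label{prop:loop}
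There is a weak equivalence $\bHM_+\simeq\Omega B\bHM$.
\end{prop}
\begin{proof}
Let $M=\bHM$, and let $m_0\in M_+$ be a one-point configuration with label $\one$. By Lemma \ref{lem:add}, left multiplication by $m_0$ on $M_+$ is homotopic to left multiplication by an empty rectangle, and hence to the identity. The same holds on the right. Thus $\pi_0(M_+)$ is a monoid with unit $[m_0]$.

This monoid is generated by one-point configurations, and we can move the point to a horizontal side. Two points on the same side with labels $g$ and $g^{-1}$ can merge into one with label $\one$. So $\pi_0(M_+)$ is a group, and $M$ acts on $M_+$ by homotopy equivalences. By \ref{S3} it remains to show that $B(M,M_+)$ is contractible.

The composite of left $M$-maps
\[
M_+\hookrightarrow M\xrightarrow{\ -\cdot m_0\ }M_+
\]
is a homotopy equivalence. By \ref{S1} it induces a self-equivalence of $B(M,M_+)$, and this factors through the contractible space $B(M,M)$.
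\end{proof}

\begin{lem}\label{lem:rotate}
There is a homotopy equivalence $\tilde X_{\mathrm o}\simeq\bHM_+$.
\end{lem}
\begin{proof}
Consider the maps
\[
\tilde X_{\mathrm o}\subset\Hur_+(\bdia,\bdel)\subset\Hur_+\big([0,1]\times(0,1),\set{0,1}\times(0,1)\big)\cong\cC_{\mathrm c}((0,1))_+\subset\bHM_+.
\]
The first is an equivalence by Lemma \ref{lem:add}. For the second, shrink each segment $\set x\times[0,1]$ linearly onto its intersection with $\dia$, or onto its midpoint if $x\notin[0,1]$. Extend this to the plane by stretching $\set x\times[-1,0]$ and $\set x\times[1,2]$. The induced homotopy deforms the larger space into the smaller one, and preserves the smaller one. The homeomorphism rotates the square by a right angle. The last inclusion is an equivalence by horizontal rescaling.
\end{proof}

\begin{proof}[Proof of the Corollary]
A covering induces a homeomorphism on $\Omega_0$, and all components of a loop space are equivalent. Hence Theorem \ref{thm:A}, Lemmas \ref{lem:window} and \ref{lem:rotate}, and Proposition \ref{prop:loop} give
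\[
\Omega_0B\mHM\simeq\Omega_0\tilde X_{\mathrm o}\simeq\Omega_0\bHM_+\simeq\Omega_0^2B\bHM\simeq\Omega^2_0\tilde X_{\mathrm c},
\]
for any basepoint of $\tilde X_{\mathrm c}$. By Lemma \ref{lem:add} we have $\tilde X_{\mathrm c}\simeq\Hur_+(\dia,\del)\cong\Hur_+(\cR,\del)$, and $\Hur_+(\cR,\del)_{\one}$ is a union of components of the last space.

It remains to compute $\pi_1(B\mHM)$, which is the universal group of the monoid $\pi_0(\mHM)$. Recall that $\cG(\Q)$ has generators $[a]$ for $a\in\Q$, and relations $[a][b]=[b][a^b]$ and, whenever $ab$ is defined, $[a][b]=[ab]$. The classes of one-point configurations satisfy these relations, by a half twist and by a collision respectively. We obtain a surjection $\cG(\Q)\to\pi_1(B\mHM)$. Since $\mHM$ does not depend on $G$, we may take the total monodromy with respect to the pair $(\Q,\cG(\Q))$. It is locally constant and multiplicative, and gives a left inverse to this surjection.
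\end{proof}

\section{The space \texorpdfstring{$\bB$}{B} and its norm filtration}\label{sec:B}
From now on we assume the hypotheses of Theorem \ref{thm:B}, and all coefficients are rational. Let $\mcR=(0,1)^2$. A point of a configuration is \emph{inert} if it lies outside $\cY$ and has label $\one\in\Q$.

\subsection{The local models}
For $a\in\Q$, let $\cH_a\subset\Hur(\mcR,\emptyset)$ consist of the configurations without inert points whose labels, in the order of their arcs, have product $a$. The group $G$ acts on $\coprod_a\cH_a$ by conjugating all labels.

That $\Q$ is \emph{rationally Poincar\'e} means that each $a$ has finitely many factorisations into elements different from $\one$, and that each $\cH_a$ is a rational homology manifold. Let $h(a)$ be the maximal length of such a factorisation; the next lemma shows that this is the intrinsic norm $\frac12\dim\cH_a$. The finiteness condition implies that a product is $\one$ only if all its factors are. So $\cH_{\one}$ is a point, and $h(a)=0$ exactly when $a=\one$.

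We quote one fact from \cite[Sections 8 and 9]{Hur2}: under the finiteness condition, the analogue of $\cH_a$ for the closed square is a compact polyhedron, in which $\cH_a$ is the complement of a subpolyhedron. In particular, the configurations of $\cH_a$ supported in a given compact subset of $\mcR$ form a compact set.

\begin{lem}\label{lem:orient}
The space $\cH_a$ is connected of dimension $2h(a)$. These spaces have orientations which are preserved by $G$ and have the following property. If $ab$ is defined, then $h(ab)=h(a)+h(b)$, and juxtaposition in the two halves of $\mcR$ is an orientation-preserving open embedding $\cH_a\times\cH_b\to\cH_{ab}$.
\end{lem}
\begin{proof}
Shrinking a configuration to the centre of the square shows that $\cH_a$ is connected. The configurations with $k$ points form a finite covering of the $k$th unordered configuration space of $\mcR$, hence a complex manifold of real dimension $2k$. The stratum with $k=h(a)$ is open, which gives the dimension.

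The other strata have codimension at least two, so the complex orientation of the top stratum extends uniquely to a Borel--Moore class $[\cH_a]$. On a connected homology manifold such a class is determined by its value at any one point. Hence $[\cH_a]$ is an orientation, and compatibility of orientations can be tested on top strata. There it is clear, both for the action of $G$ and for juxtaposition. The latter is an open embedding because it is inverse to cutting along a wall. Comparing dimensions gives $h(ab)=h(a)+h(b)$.
\end{proof}

\subsection{Removing inert points}
\begin{defn}
Let $\bB\subset\Hur_+(\cR,\del)_{\one}$ be the subspace of configurations that contain the corner $0$ and have no inert point. Let $\iota_a\colon\cH_a\to\bB$ be the map that keeps the monodromy of loops entering $\cR$ through its bottom side, and adds the point $0$ with the label making the total monodromy trivial.
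\end{defn}

\begin{lem}\label{lem:inert}
The inclusion $\bB\subset\Hur_+(\cR,\del)_{\one}$ is a homotopy equivalence.
\end{lem}
\begin{proof}
For $\fc$ with support $P$, let $A\subset\del\cR$ consist of $0$ and the orthogonal projections of $P$ to the four sides. Let $r(\fc)\in\bB$ be obtained from $\fc\cup A$ by deleting the inert points.

The map $r$ is continuous. Indeed, an inert point can only split into inert points, and any other interior point has a non-inert descendant. Moreover the boundary part of the support of $r(\fc)$ is exactly $A$, which varies continuously.

Since $r(\fc)\cup P=\fc\cup A$, Lemma \ref{lem:add} shows that $r$ is homotopic to the identity of $\Hur_+(\cR,\del)_{\one}$. On $\bB$ we have $r(\fc)=\fc\cup A$. Each of the four projections $\cR\to\del\cR$ is homotopic to the constant map $0$, so $r|_{\bB}$ is homotopic within $\bB$ to $\fc\mapsto\fc\cup\set0=\fc$.
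\end{proof}

\subsection{Norm filtrations}
\begin{defn}
For $K\subseteq\mcR$ and $\fc\in\bB$, let $h_K(\fc)$ be the sum of the values of $h$ on the labels of the points of $\fc$ in $K$. Put
\[
F_n(K)=\set{\fc\in\bB\mid h_K(\fc)\le n},\qquad F_n=F_n(\mcR),\qquad F_\infty=\bB.
\]
A \emph{box} is a closed rectangle $K\subset\mcR$, possibly reduced to a point.
\end{defn}
If $K$ is a box, then $F_n(K)$ is open. Indeed $h$ is additive, so $h_K$ cannot increase in a small normal neighbourhood.

\begin{lem}\label{lem:zoom}
For a box $K$ and $-1\le m<n\le\infty$, the inclusion $F_m\subset F_n\cap F_m(K)$ is a weak equivalence.
\end{lem}
\begin{proof}
Fix $z=(x_0,y_0)\in K$. For $\lambda\ge1$, let $f_\lambda\colon\R\to\R$ be the identity outside $[0,1]$, and let it send $x\in[0,1]$ to the point of $[0,1]$ closest to $x_0+\lambda(x-x_0)$. Define $g_\lambda$ likewise from $y_0$. The map $(f_\lambda\times g_\lambda)_*\colon\bB\to\bB$ magnifies around $z$, and is the identity for $\lambda=1$. By convexity it increases neither $h_K$ nor $h_{\mcR}$, so it preserves both spaces in the statement.

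Every $\fc\in F_m(K)$ lies in $F_m(K')$ for a small box $K'$ with $z$ in its interior. This open set is sent into $F_m$ for all large $\lambda$. Hence every compact subset of $F_n\cap F_m(K)$ is eventually sent into $F_m$, which proves the claim.
\end{proof}

\subsection{A Borel construction}
We now separate a configuration into its interior part and a clutching function on $\del\cR$.

\begin{defn}
Let $E$ be the space of pairs $(T,\gamma)$, where $T\subset\del\cR$ is finite and contains $0$, and $\gamma\colon\del\cR\setminus T\to G$ is locally constant. A basic neighbourhood is specified by small disjoint intervals around the points of $T$. It consists of the $(T',\gamma')$ such that $T'$ lies in the union of the intervals and meets each of them, and $\gamma'=\gamma$ outside them.
\end{defn}
The group $G$ acts on $E$ by right multiplication on $\gamma$, and this is a covering action. The space $E$ is contractible. To see this, parametrise $\del\cR\setminus\set0$ by $(0,1)$, compress $(T,\gamma)$ into $[0,s]$, extend $\gamma$ by $\one$ on $(s,1)$, and let $s$ go from $1$ to $0$. The contraction ends at $e_0=(\set0,\one)$.

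\begin{prop}\label{prop:clutch}
Let $\cH(n)=\coprod_{h(a)=n}\cH_a$. There is an open embedding
\[
(\cH(n)\times E)/G\longrightarrow F_n
\]
which restricts to $\iota_a$ on $\cH_a\times\set{e_0}$ and preserves the positions and norms of interior points. Its image contains $F_n\setminus F_{n-1}(z)$ for every $z\in\mcR$.
\end{prop}
\begin{proof}
Let $\fc=(P,\psi,\phi)\in\bB$ and $T=P\cap\del\cR$. Let $N\subset\mcR\setminus P$ be a thin collar of $\del\cR$, slit open at the corner $0$. It is simply connected, and we use it as the basepoint of $\mcR\setminus P$. For $s\in\del\cR\setminus T$, let $\alpha_s$ be a path from $*$ that stays outside $\cR$ until it enters $N$ at $s$. The choice of $\alpha_s$ does not affect monodromies, since the total monodromy is trivial.

Fix $s_0\in\del\cR\setminus T$. Evaluating $\psi$ on the loops $\alpha_{s_0}\ell\alpha_{s_0}^{-1}$, for meridians $\ell$ in $\mcR\setminus P$, gives a configuration $\fd$ supported on $P\cap\mcR$. Put $\gamma(s)=\phi(\alpha_s\alpha_{s_0}^{-1})$. Another choice of $s_0$ replaces $(\fd,\gamma)$ by $(\fd^g,\gamma g)$ for some $g\in G$.

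The quotient of $\pi_1(\C\setminus P)$ by the large loop is $\pi_1(S^2\setminus P)$. By van Kampen's theorem this is the free product of $\pi_1(\mcR\setminus P)$ with the free group on the loops $\alpha_s\alpha_{s_0}^{-1}$, one for each component of $\del\cR\setminus T$ not containing $s_0$. So $\fd$ and $\gamma$ determine $\fc$, and are subject only to $\gamma(s_0)=\one$ and the absence of inert points. We have obtained a bijection between $\bB$ and the $G$-orbits of triples $(\fd,T,\gamma)$, with $\fd\in\Hur(\mcR,\emptyset)$ having no inert point and $(T,\gamma)\in E$. The map in the statement is the restriction of its inverse.

All claims are now clear, except that the map is continuous and open. Let $\fd\in\cH(n)$, and take a normal neighbourhood $\fU$ of $\fc$ with discs that miss $s_0$ and are much smaller than the width of $N$. If $\fc'\in\fU\cap F_n$, then the interior discs already contribute $n$ to $h_{\mcR}(\fc')$. As $\fc'$ has no inert point, its points in the other discs lie on $\del\cR$. Hence the same $N$ and $s_0$ can be used for $\fc'$. The loops used above can be chosen outside the discs, and they generate the fundamental group of the complement of the discs in $S^2$. The conditions defining $\fU$ therefore split into conditions on $\fd'$ and on $(T',\gamma')$: the set $\fU\cap F_n$ is exactly the image of the product of the neighbourhoods of $\fd$ and $(T,\gamma)$ given by the same discs.
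\end{proof}

\section{The cohomology ring}\label{sec:coh}
By Lemma \ref{lem:inert} it suffices to prove Theorem \ref{thm:B} for $\bB$. Let $\Q_n=h^{-1}(n)$.

\subsection{The additive structure}
Fix $z\in\mcR$, and let $\fc_{a,z}\in\cH_a$ be the unique configuration with support contained in $\set z$. The closed subset $F_n\setminus F_{n-1}(z)$ of $F_n$ is the image of $\set{\fc_{a,z}\mid a\in\Q_n}\times E$ under the map of Proposition \ref{prop:clutch}. We obtain
\begin{equation}\label{eq:strata}
H^*(F_n,F_{n-1})\cong H^*(F_n,F_n\cap F_{n-1}(z))\cong\Big(\bigoplus_{a\in\Q_n}H^*(\cH_a,\cH_a\setminus\set{\fc_{a,z}})\Big)^G.
\end{equation}
The first isomorphism is Lemma \ref{lem:zoom}. The second is induced by the maps $\iota_a$; it combines excision, the transfer for the finite group $G$, and the contractibility of $E$. By Lemma \ref{lem:orient}, the last group is concentrated in degree $2n$, where it is the space of $G$-invariant functions $\Q_n\to\bQ$.

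The space $\bB$ is the increasing union of the open sets $F_n(z)\simeq F_n$, so its homology is the colimit of the homologies of the $F_n$. The long exact sequences now show that $\bB$ has no odd cohomology, that $H^j(F_{n-1})=0$ for $j\ge2n-1$, and that $H^j(\bB,F_n)=0$ for $j\le2n+1$. Using Lemma \ref{lem:zoom} again, for every box $K$ we have isomorphisms
\begin{equation}\label{eq:lift}
H^{2n}(\bB)\xleftarrow{\ \cong\ }H^{2n}(\bB,F_{n-1}(K))\xrightarrow{\ \cong\ }H^{2n}(F_n,F_{n-1}).
\end{equation}

\begin{nota}
For $u\in H^{2n}(\bB)$ let $u_K\in H^{2n}(\bB,F_{n-1}(K))$ be its unique lift. For $a\in\Q_n$, the class $\iota_a^*u_K$ is supported on the compact set of configurations lying in $K$. We can therefore set
\[
u(a)=\langle\iota_a^*u_K,[\cH_a]\rangle\in\bQ.
\]
\end{nota}
By uniqueness of the lift, $u(a)$ does not change when $K$ is enlarged, so it is independent of $K$. Taking $K=\set z$, we see from \eqref{eq:strata} and \eqref{eq:lift} that
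\begin{equation}\label{eq:iso}
u\longmapsto\sum_{a\in\Q_n}u(a)\sca a
\end{equation}
is an isomorphism of graded vector spaces $H^*(\bB)\cong\cA(\Q)$.

\subsection{The cup product}
\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $u\in H^{2p}(\bB)$, $v\in H^{2q}(\bB)$, $n=p+q$ and $c\in\Q_n$. To see that \eqref{eq:iso} is multiplicative we must prove
\begin{equation}\label{eq:conv}
(u\smile v)(c)=\sum_{a\in\Q_p,\ b\in\Q_q,\ ab=c}u(a)\,v(b).
\end{equation}
Choose points $z$ and $w$ in the open left and right halves of $\mcR$, and a box $K$ containing both. Then $F_{n-1}(K)\subseteq F_{p-1}(z)\cup F_{q-1}(w)$. By uniqueness of lifts, the relative product
\[
u_z\smile v_w\in H^{2n}\big(\bB,F_{p-1}(z)\cup F_{q-1}(w)\big)
\]
restricts to $(u\smile v)_K$, so we may use it to compute the left side of \eqref{eq:conv}.

Its pullback to $\cH_c$ is supported on the configurations with norm at least $p$ at $z$ and at least $q$ at $w$. Since $h(c)=p+q$, there is exactly one such configuration for each pair $(a,b)$ in \eqref{eq:conv}, namely the juxtaposition of $\fc_{a,z}$ and $\fc_{b,w}$. By excision, $(u\smile v)(c)$ is a sum of local contributions from these finitely many points.

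We compute the contribution of $(a,b)$ in the open subset $\cH_a\times\cH_b$ of $\cH_c$, regarding the factors as spaces of configurations in the two halves of the square. There $u_z$ pulls back to the group
\[
H^{2p}\big((\cH_a,\cH_a\setminus\set{\fc_{a,z}})\times\cH_b\big)\cong H^{2p}(\cH_a,\cH_a\setminus\set{\fc_{a,z}})\cong\bQ.
\]
The first isomorphism is restriction to the slice $\cH_a\times\set{\fc_{b,w}}$; here we use the K\"unneth formula and the connectedness of $\cH_b$.

On this slice, move the point at $w$, if there is one, to the right side of $\cR$, and then along the top and left sides to the corner $0$. This homotopy of maps into $\bB$ changes neither $h_z$ nor the monodromy of loops entering the left half through the bottom side. It therefore ends at $\iota_a$. So $u_z$ pulls back to $u(a)$ times the local orientation class of the first factor.

Similarly, moving the point at $z$ to the left side and then down to $0$ shows that $v_w$ pulls back to $v(b)$ times the local orientation class of the second factor. By Lemma \ref{lem:orient} the product of the two orientation classes is the local orientation class of $\cH_c$. The contribution of $(a,b)$ is thus $u(a)v(b)$, which proves \eqref{eq:conv}.
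\end{proof}

\end{document}
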